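\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\al}{\alpha}

\newtheorem{lemma}{Lemma}

\begin{document}
\baselineskip=17pt

\begin{center}
{\bf A short proof of Voutier's lower bound \\ for the height of algebraic numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{7mm}

{\bf 1. Introduction.}

If an algebraic number $\al \neq 0$ has conjugates $\al_{1},\ldots,\al_{d}$, and its minimal polynomial over $\bbZ$ has leading coefficient $a_{d}>0$, then its Mahler measure $M(\al)$ and its height $h(\al)$ are given by
\[
dh(\al)=\log M(\al)=\log a_{d}+\sum_{i=1}^{d}\log^{+}|\al_{i}|,
\]
where $\log^{+}x=\log\max(1,x)$. By Kronecker's theorem, $h(\al)>0$ unless $\al$ is a root of unity.

Lehmer's question \cite{Lehmer} of 1933 is whether the values of $M(\al)$ above $1$ come arbitrarily close to $1$. In 1971, Blanksby and Montgomery \cite{BM} bounded $\log M(\al)$ from below, when it is not zero, by a multiple of $1/(d\log 6d)$. In 1979, Dobrowolski \cite{Dob} obtained the bound $c(\log\log d/\log d)^{3}$ by exploiting the fact that, for an algebraic integer $\al$ and a prime $p$, the product of the differences $\al_{i}^{p}-\al_{j}$ is a multiple of $p^{d}$. For large $d$ he could take any $c<1$. Cantor and Straus \cite{CS}, who recast the argument in terms of a confluent Vandermonde determinant, reached any $c<2$, and Louboutin \cite{Loub} any $c<9/4$. The standard bound valid in every degree is the following result of Voutier \cite{Vou}.

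\vspace{3mm}

{\bf Theorem.} {\it Every algebraic number $\al$ of degree $d\geq 2$, other than a root of unity, satisfies}
\[
\log M(\al)>\frac{1}{4}\left(\frac{\log\log d}{\log d}\right)^{3}.
\]

\vspace{3mm}

The only earlier proof of this statement that we know is Voutier's, which is based on the determinant of Cantor and Straus. To reach the constant $1/4$, it calls on Smyth's theorem on non-reciprocal numbers, Boyd's computer search up to degree $20$, Odlyzko's discriminant bound, and prime number estimates of Robin and of Rosser and Schoenfeld. It then requires a computation for $d\leq 10000$ and several pages of estimates in three variables for larger $d$.

Apart from textbook facts about heights and algebraic integers, the proof below quotes one result: the $j$th prime $p_{j}$ satisfies
\begin{equation}
\label{eq:rosser}
p_{j}<j(\log j+\log\log j)\qquad\text{for } j\geq 6
\end{equation}
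(see \cite[(3.13)]{RS}). All of its numerical steps can be checked by hand.

Two changes account for the saving. First, the determinant gives way to an inequality for weighted points in the plane, Lemma~\ref{lem:energy}, which comes from the power series of $\log(1-z)$. The weights are arbitrary positive real numbers, and no derivatives or products of factorials have to be estimated. For equal weights the lemma is, up to the factor $e/2$, Mahler's discriminant inequality \cite{Mahler}. Its proof adapts two known devices: Fourier expansion after moving the points inside the unit circle, in the spirit of \cite{BM}, and the positivity of a regularised logarithmic energy, as used by Favre and Rivera-Letelier \cite{FRL}.

Second, the prime exponents of Dobrowolski, weighted as in \cite{CS} and \cite{Vou}, are used only for $\log d>26$, where rough estimates suffice. For all smaller degrees we use the exponents $1,2,4,\ldots,2^{N-1}$, with $N=7$, $9$ or $12$. The corresponding polynomials are congruent modulo increasing powers of $2$. Such congruences are classical (see \cite{Smyth}), and the one modulo $4$ is an ingredient of Dimitrov's proof \cite{Dim} of the Schinzel--Zassenhaus conjecture. The closest work to this step is that of Mello \cite[\S\S 3 and 5]{Mello}, who inserts the same growing congruences into a Vandermonde determinant in order to bound canonical heights. As he notes, for the usual height this is asymptotically weaker than Dobrowolski's bound. Our observation is that it is nevertheless strong enough to give the Theorem for every $d\leq e^{26}\approx 2\cdot 10^{11}$.

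\vspace{3mm}

{\bf 2. Preliminary Lemmas.}

The analytic part of the proof is contained in the first lemma.

\begin{lemma}
\label{lem:energy}
Let $z_{1},\ldots,z_{\ell}$ be distinct complex numbers, let $c_{1},\ldots,c_{\ell}$ be positive real numbers, and put $C=\sum c_{i}$ and $Q=\sum c_{i}^{2}$. Then
\[
\sum_{i\neq j}c_{i}c_{j}\log|z_{i}-z_{j}|
\leq Q\log\frac{eC^{2}}{2Q}+2C\sum_{i}c_{i}\log^{+}|z_{i}|,
\]
the sum on the left being over ordered pairs.
\end{lemma}

\begin{proof}
Put $w_{i}=z_{i}$ if $|z_{i}|\leq 1$, and $w_{i}=1/\overline{z_{i}}$ otherwise. Then
\[
|z_{i}-z_{j}|\leq\max(1,|z_{i}|)\max(1,|z_{j}|)\,|1-w_{i}\overline{w_{j}}|.
\]
Indeed, this is an equality if exactly one of $|z_{i}|$, $|z_{j}|$ exceeds $1$. In the other cases it says that $|w_{i}-w_{j}|\leq|1-w_{i}\overline{w_{j}}|$, and this holds because
\[
|1-w_{i}\overline{w_{j}}|^{2}-|w_{i}-w_{j}|^{2}=(1-|w_{i}|^{2})(1-|w_{j}|^{2}).
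\]

For $t>0$, let $G_{ij}=\log|e^{t}-e^{-t}w_{i}\overline{w_{j}}|$. When $|w|\leq 1$ we have
\[
|e^{t}-e^{-t}w|^{2}-|1-w|^{2}=(e^{2t}-1)(1-e^{-2t}|w|^{2})\geq 0,
\]
and so
\[
\log|z_{i}-z_{j}|\leq G_{ij}+\log^{+}|z_{i}|+\log^{+}|z_{j}|\qquad(i\neq j).
\]
It remains to bound $\sum_{i\neq j}c_{i}c_{j}G_{ij}$. Expanding the logarithm gives
\[
\sum_{i,j}c_{i}c_{j}G_{ij}
=tC^{2}-\sum_{\nu=1}^{\infty}\frac{e^{-2\nu t}}{\nu}\Bigl|\sum_{i}c_{i}w_{i}^{\nu}\Bigr|^{2}
\leq tC^{2},
\]
while $G_{ii}\geq\log(e^{t}-e^{-t})\geq\log(2t)$. Hence $\sum_{i\neq j}c_{i}c_{j}G_{ij}\leq tC^{2}-Q\log(2t)$, and we take $t=Q/C^{2}$.
\end{proof}

Our points will be the conjugates of various powers of $\al$. A well-known reduction (compare \cite{Rausch} and \cite[\S 3]{Vou}) will ensure that they are distinct. Recall that conjugate numbers have equal heights, and that $h(\zeta\al^{n})=nh(\al)$ for $n\geq 1$ and any root of unity $\zeta$; see \cite[\S 1.5]{BG}.

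\begin{lemma}
\label{lem:reduce}
Let $\al$ have degree $d$ and positive height. If $\al^{n}$ has degree less than $d$ for some $n\geq 1$, then some algebraic number $\beta$ of degree less than $d$ satisfies $1<M(\beta)\leq M(\al)$.
\end{lemma}

\begin{proof}
Put $\bbK=\bbQ(\al^{n})$ and $r=[\bbQ(\al):\bbK]>1$, and let $\beta$ be the norm of $\al$ from $\bbQ(\al)$ to $\bbK$. The conjugates of $\al$ over $\bbK$ are roots of $X^{n}-\al^{n}$, so $\beta=\zeta\al^{r}$ for a root of unity $\zeta$. Thus $\beta$ has height $rh(\al)$ and degree at most $d/r$, whence $0<\log M(\beta)\leq dh(\al)$.
\end{proof}

For an algebraic integer $\al$ of degree $d$ and positive integers $m\neq n$, write
\[
f_{n}(X)=\prod_{j=1}^{d}(X-\al_{j}^{n})\in\bbZ[X],\qquad
R(m,n)=\prod_{i,j}|\al_{i}^{m}-\al_{j}^{n}|=\Bigl|\prod_{i=1}^{d}f_{n}(\al_{i}^{m})\Bigr|.
\]
By symmetry in the $\al_{i}$, the product $\prod_{i}g(\al_{i})$ lies in $\bbZ$ for every $g\in\bbZ[X]$. In particular, $R(m,n)=R(n,m)$ is an integer. Part (i) of the next lemma is Dobrowolski's.

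\begin{lemma}
\label{lem:cong}
{\rm (i)} If $p$ is prime, then $p^{d}$ divides $R(1,p)$.

\noindent
{\rm (ii)} If $1\leq a<b$, then $2^{ad}$ divides $R(2^{a-1},2^{b-1})$.
\end{lemma}

\begin{proof}
(i) We have $f_{1}(X^{p})=f_{1}(X)^{p}+pg(X)$ with $g\in\bbZ[X]$. So $f_{1}(\al_{i}^{p})=pg(\al_{i})$, and we multiply over $i$.

(ii) Write $f_{n}(X)=A(X^{2})+XB(X^{2})$. From $f_{2n}(X^{2})=(-1)^{d}f_{n}(X)f_{n}(-X)$ we get
\[
f_{2n}(X)=(-1)^{d}\left(A(X)^{2}-XB(X)^{2}\right).
\]
This shows at once that $f_{2}\equiv f_{1}\bmod 2$. For $a\geq 1$, polynomials congruent modulo $2^{a}$ have squares congruent modulo $2^{a+1}$, so the same formula shows that $f_{m}\equiv f_{n}\bmod 2^{a}$ implies $f_{2m}\equiv f_{2n}\bmod 2^{a+1}$. By induction, $f_{2^{a}}\equiv f_{2^{a-1}}\bmod 2^{a}$ for all $a\geq 1$. Therefore, for $b>a$, we have $f_{2^{b-1}}=f_{2^{a-1}}+2^{a}g$ with $g\in\bbZ[X]$. Now evaluate at the $d$ roots of $f_{2^{a-1}}$ and multiply.
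\end{proof}

Lemma~\ref{lem:energy} bounds the same integers from above.

\begin{lemma}
\label{lem:main}
Let $\al$ be an algebraic integer of positive height such that $\al^{n}$ has degree $d$ for every $n\geq 1$. Then $R(m,n)\geq 1$ whenever $m\neq n$. Moreover, let $c_{n}>0$ be weights indexed by a finite non-empty set of positive integers, and put
\[
C=\sum c_{n},\qquad Q=\sum c_{n}^{2},\qquad W=\sum nc_{n}.
\]
Then
\begin{equation}
\label{eq:main}
\frac{2}{d}\sum_{m<n}c_{m}c_{n}\log R(m,n)\leq Q\log\frac{edC^{2}}{2Q}+2CW\log M(\al).
\end{equation}
\end{lemma}

\begin{proof}
If $\al_{i}^{m}=\al_{j}^{n}$, then comparing heights gives $m=n$, and then $i=j$ because $\al^{n}$ has $d$ distinct conjugates. So the numbers $\al_{i}^{n}$ are distinct, and the integers $R(m,n)$ and $|\mathrm{disc}\,f_{n}|$ are at least $1$.

Apply Lemma~\ref{lem:energy} to the points $\al_{i}^{n}$, giving $\al_{i}^{n}$ the weight $c_{n}$. These weights have sum $dC$, their squares have sum $dQ$, and $\sum_{i,n}c_{n}\log^{+}|\al_{i}^{n}|=W\log M(\al)$. The left-hand side in Lemma~\ref{lem:energy} is
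\[
2\sum_{m<n}c_{m}c_{n}\log R(m,n)+\sum_{n}c_{n}^{2}\log|\mathrm{disc}\,f_{n}|.
\]
We drop the second sum and divide by $d$.
\end{proof}

Finally, we need two rough estimates for primes.

\begin{lemma}
\label{lem:primes}
If $s\geq 125$, then $p_{1}\cdots p_{s}\geq s^{s}$ and $p_{1}+\cdots+p_{s}\leq 0.69s^{2}\log s$.
\end{lemma}

\begin{proof}
One of any three consecutive odd numbers is a multiple of $3$, so $p_{j+2}\geq p_{j}+6$ for $j\geq 3$. As $p_{12}=37$ and $p_{13}=41$, it follows that $p_{j}>3j$ for $j\geq 12$. Since $(s-11)\log 3\geq s$, we obtain
\[
p_{1}\cdots p_{s}\geq 3^{s-11}s!\geq e^{s}s!\geq s^{s}.
\]

By \eqref{eq:rosser} and the inequality $\log x\leq x/e$, we have $p_{j}\leq(1+1/e)j\log s$ for $6\leq j\leq s$. This also holds for $j\leq 5$, where $p_{j}<3j$. So the sum is at most $0.684s(s+1)\log s\leq 0.69s^{2}\log s$.
\end{proof}

\vspace{3mm}

{\bf 3. Proof of the Theorem.}

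Fix a real number $L\geq e$ and put $u=u(L)=L/\log L$. This is an increasing function of $L$, with
\begin{equation}
\label{eq:values}
u(e)=e,\qquad u(5)>3,\qquad u(13)>5,\qquad u(26)>7.9.
\end{equation}
We shall show that no non-zero algebraic number $\al$, of degree $d$ say, satisfies
\begin{equation}
\label{eq:bad}
\log d\leq L\qquad\text{and}\qquad 0<\log M(\al)\leq\frac{1}{4u^{3}}.
\end{equation}
The Theorem follows on taking $L=\max(e,\log d)$, because $(\log x)/x$ is greatest at $x=e$.

Suppose that \eqref{eq:bad} has a solution, and let $\al$ be one of least degree. Since $a_{d}\leq M(\al)<2$, it is an algebraic integer. By Lemma~\ref{lem:reduce}, $\al^{n}$ has degree $d$ for every $n\geq 1$. So Lemma~\ref{lem:main} applies, and it only remains to choose the weights.

\vspace{2mm}

{\it The case $L\leq 26$.} Give weight $1$ to each of $1,2,4,\ldots,2^{N-1}$, so that $C=Q=N$ and $W<2^{N}$. By Lemma~\ref{lem:cong}(ii), the left-hand side of \eqref{eq:main} is at least
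\[
2\sum_{a=1}^{N}a(N-a)\log 2=\frac{N^{3}-N}{3}\log 2.
\]
Dividing \eqref{eq:main} by $N$ and using \eqref{eq:bad}, we find that
\begin{equation}
\label{eq:small}
\frac{N^{2}-1}{3}\log 2-\log\frac{eN}{2}\ \leq\ L+\frac{2^{N-1}}{u^{3}}
\end{equation}
for every $N\geq 1$.

With $y=\log L$, the second derivative of $u^{-3}$ with respect to $L$ is $3y(4y^{2}-7y+2)/L^{5}$, which is positive for $y\geq 3/2$. So the right-hand side of \eqref{eq:small} is convex for $L\geq 5$, and on each of $[5,13]$ and $[13,26]$ it is greatest at an endpoint. On $[e,5]$ we use only $u\geq e$. From \eqref{eq:values} we get the following bounds for the two sides of \eqref{eq:small}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
\text{range of }L & N & \text{left side} & \text{right side is at most}\\ \hline
{[e,5]} & 7 & >8.8 & 5+64/e^{3}<8.2\\
{[5,13]} & 9 & >15.9 & \max(5+256/3^{3},\ 13+256/5^{3})<15.1\\
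{[13,26]} & 12 & >30.24 & \max(13+2048/5^{3},\ 26+2048/7.9^{3})<30.16
\end{array}
\]
Each row contradicts \eqref{eq:small}.

\vspace{2mm}

{\it The case $L>26$.} Now $u>7.9$. Put
\[
s=\lceil 2u^{2}\rceil\qquad\text{and}\qquad k=s/u,
\]
so that $s\geq 125$ and $2u^{2}\leq s\leq 2.02u^{2}$. Take $c_{1}=k$, and give weight $1$ to each of $p_{1},\ldots,p_{s}$. Then $C=k(1+u)$, and $Q=k^{2}(1+u^{2}/s)$ lies between $ek^{2}/2$ and $3k^{2}/2$. By Lemma~\ref{lem:primes},
\[
W\leq k+0.69s^{2}\log s\leq 0.7s^{2}\log s.
\]
On the left of \eqref{eq:main} all the terms are non-negative, and we keep only those with $m=1$. By Lemmas~\ref{lem:cong}(i) and \ref{lem:primes}, they contribute at least $2ks\log s$. In view of \eqref{eq:bad}, this gives
\[
2ks\log s\leq\frac{3k^{2}}{2}\bigl(L+2\log(1+u)\bigr)+\frac{0.7k(1+u)s^{2}\log s}{2u^{3}}.
\]
We divide by $ks$, noting that $k/s=1/u$ and $L/u=\log L$, and obtain
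\[
2\log s\leq\frac{3}{2}\left(\log L+\frac{2\log(1+u)}{u}\right)
+0.7\left(1+\frac{1}{u}\right)\frac{s}{2u^{2}}\log s.
\]
The coefficient of $\log s$ on the right is at most $0.7\cdot 1.13\cdot 1.01<0.8$. Also, $2\log(1+u)/u$ is decreasing, and is less than $0.554$ at $u=7.9$. Hence
\begin{equation}
\label{eq:large}
0.8\log s<\log L+0.554.
\end{equation}

On the other hand, $\log u=\log L-\log\log L\geq(1-1/e)\log L$. Since $s\geq 2u^{2}$, it follows that
\[
0.8\log s\geq 1.6(1-1/e)\log L+0.8\log 2>\log L+0.554.
\]
This contradicts \eqref{eq:large}. So \eqref{eq:bad} has no solution, and the Theorem is proved. \hfill $\square$

\end{document}
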